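\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
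\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\NEv}{NEv}

\begin{document}

\title[Twisted endoscopy for ABV-packets]{Twisted endoscopy for ABV-packets of $p$-adic classical groups, beyond Arthur type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arthur defines the stable distribution of an A-packet of a classical group by requiring that it transfer to a twisted character of $\GL_N$. We prove the geometric form of this identity for the ABV-packet of every Langlands parameter with no part of bad parity, whether or not it is of Arthur type. The stable distribution lifts to the twisted character of the ABV-packet of $\GL_N$ with the same parameter, and together with ordinary endoscopy this determines the packet and its coefficients. The main step is to show that a general self-dual conormal vector is a smooth point of the conormal variety for $\GL_N$. The parity hypothesis cannot be dropped.
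\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and motivation}

Let $G$ be a quasi-split classical group over a $p$-adic field $F$. The local Arthur packets of $G$ are determined by two families of character identities \cite{Art,Mok}. The first says that the stable distribution of a packet transfers to the twisted character of an irreducible representation of $\GL_N$. The second obtains the other distributions of the packet by transfer from endoscopic groups of $G$.

Vogan's microlocal construction \cite{Vog,CFMMX}, modelled on \cite{ABV}, attaches a packet $\Pi^\ABV_\phi(G)$ to every Langlands parameter $\phi$. Cunningham, Fiori and Zhang \cite{CFZ} computed these packets for the unipotent representations of $G_2$ and argued that they should be viewed as generalized Arthur packets, also when $\phi$ is not of Arthur type. Their endoscopic identities require the parameter to be \emph{conormal}: a general conormal vector for the endoscopic group must stay regular for the larger group. This is automatic for Arthur type, and they showed that it can fail otherwise.

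Much is now known for Arthur type. Cunningham, Hazeltine, Liu, Lo, Ray and Xu \cite{CHL} identify the Arthur packets of classical groups with ABV-packets, assuming the twisted Kazhdan--Lusztig hypothesis for $\GL_N$. Ciubotaru and Okada \cite{CO} characterize and compute ABV-packets of Arthur type by linear algebra. For $G_2$ see Takanashi \cite{Tak1,Tak2}, and for real classical groups see \cite{AAM}. The microlocal arguments in \cite{CHL,CO} rest on the second $\SL_2$ of an Arthur parameter, which provides a dense orbit in the conormal bundle and a rigidity property for the closure order. Neither is available for a general parameter.

In this paper we show that the identity which defines Arthur packets holds for ABV-packets far beyond Arthur type.

\subsection{Self-dual conormal vectors}

Fix an infinitesimal parameter $\lambda$ for $G$. Let $V$ be the moduli space of Langlands parameters for $\GL_N$ with infinitesimal parameter $\lambda$. The moduli space for $G$ is the fixed locus $V^\sigma$ of an involution. The irreducible constituents of $\lambda$ are grouped into lines, and each self-dual line is \emph{good} or \emph{bad} according to the usual parity rule; see Section~\ref{ssec:lines}.

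Our main geometric result, Theorem~\ref{thm:conormal}, says that if $\lambda$ has no bad line then \emph{every} Langlands parameter for $G$ with infinitesimal parameter $\lambda$ is conormal. More precisely, a general point of each component of the conormal variety of $V^\sigma$ is a smooth point of the conormal variety of $V$.

The difficulty is that a conormal bundle in $V$ may contain infinitely many orbits. Its non-regular locus is then a discriminant which is not described by rank conditions, and we must show that this discriminant does not contain all self-dual covectors.

\subsection{Lifting stable distributions to $\GL_N$}

Let $\Theta_\phi$ be the stable distribution attached to $\Pi^\ABV_\phi(G)$, and let $\Lift$ denote geometric lifting to twisted $\GL_N$. In Theorem~\ref{thm:lifting} we prove, whenever $\lambda$ has no bad line, that
\begin{equation}\label{eqn:intro}
\Lift\Theta_\phi=\sum_{\substack{\pi\in\Pi^\ABV_\phi(\GL_N)\\ \pi\ \text{self-dual}}}(-1)^{\dim(\pi_\phi)-\dim(\pi)}\,\langle\sigma,\pi\rangle\ \wt\Theta_\pi .
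\end{equation}
Here $\pi_\phi$ is the representation of $\GL_N$ with parameter $\phi$, $\wt\Theta_\pi$ is a twisted character, and $\langle\sigma,\pi\rangle$ is the trace of $\sigma$ on the vanishing cycles that define the packet. Theorem~\ref{thm:conormal} is needed even to define these traces. If $\Pi^\ABV_\phi(\GL_N)=\{\pi_\phi\}$ then \eqref{eqn:intro} reads
\[
\Lift\Theta_\phi=\wt\Theta_{\pi_\phi},
\]
which is exactly Arthur's identity. In that case $\Pi^\ABV_\phi(G)$ can be calculated from Kazhdan--Lusztig polynomials alone; see Corollary~\ref{cor:algorithm}.

In Theorem~\ref{thm:EC} we show that \eqref{eqn:intro} and ordinary endoscopy determine the ABV-packet coefficients, just as they do for Arthur packets. Corollary~\ref{cor:Euler} gives an application to local Euler obstructions of orthogonal orbit closures in flag varieties.

\subsection{Method}

We attach to a conormal vector its resolvent, add an arbitrary polynomial matrix, and study the orders at $t=0$ of the initial minors of the result. If these orders are locally constant, a Jacobian calculation shows that we are at a smooth point. They can only jump when zeros of the minors move into $t=0$. An exchange relation holds at each such zero, and the product of these relations over a cluster of zeros bounds a monomial in the leading coefficients from below. We then find self-dual points that violate the bound.

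Several ingredients are borrowed. The passage from nilpotent matrices to lattices goes back to Lusztig \cite{Lus81}. The use of valuations of minors to separate components is due to Kamnitzer \cite{Kam} and Goncharov--Shen \cite{GS}. The exchange relation comes from the cluster structure on the Grassmannian \cite{Sco}, and the cancellation over a cluster of zeros is a form of Weil reciprocity. The embedding in Section~\ref{sec:regular} is Zelevinsky's \cite{Zel}; see \cite{KLR} for symmetric quivers.

\subsection{What is not proved}

As in \cite{CFZ}, lifting is defined here geometrically, and Theorems~\ref{thm:conormal}, \ref{thm:lifting} and \ref{thm:EC} are unconditional. To read \eqref{eqn:intro} as an identity for Kottwitz--Shelstad transfer one needs the comparison in \cite{CHL}, and therefore the same Kazhdan--Lusztig hypothesis as for Arthur type; see Section~\ref{ssec:transfer}. We do not compute the ABV-packets of $\GL_N$. The statement is false in bad parity (Example~\ref{ex:bad}), and conormality also fails for triality (Example~\ref{ex:triality}).

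\subsection{Notation}

All varieties are complex and reduced, and $T_z$ is the Zariski tangent space. Suppose an algebraic group acts on a smooth variety $X$ with finitely many orbits. The \emph{conormal variety} of $X$ is the union of the conormal bundles $T^*_CX$ to the orbits. It is closed and has pure dimension $\dim X$. A point of $T^*_CX$ is \emph{regular} if it is not in the closure of the conormal bundle to another orbit. Smooth points of the conormal variety are regular.

We set $K=\CC((t))$ and $\OO=\CC[[t]]$, and write $\ord$ for the valuation on $K$. For a vector space $W$ we write $W[t]_L$ for the $W$-valued polynomials of degree at most $L$.

\section{Geometry of the moduli space of self-dual Langlands parameters}

\subsection{Moduli spaces of Langlands parameters}

Let $G$ be a quasi-split symplectic, odd special orthogonal, even orthogonal or unitary group. As in \cite{CHL}, we use the full even orthogonal group. Let $F'$ be the quadratic extension defining $G$ in the unitary case, and $F'=F$ otherwise. In the unitary case ``dual'' always means conjugate-dual. A Langlands parameter for $G$ is then an $N$-dimensional representation of $W_{F'}\times\SL_2(\CC)$ which is self-dual with a sign $b$ determined by $G$ \cite[\S 8]{GGP}.

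Fix an infinitesimal parameter $\lambda$ for $G$, viewed as a semisimple representation of $W_{F'}$, and set
\[
V=\{x\in\mathfrak{gl}_N \mid \lambda(w)x\lambda(w)^{-1}=|w|x\ \text{for all } w\},\qquad H=Z_{\GL_N(\CC)}(\lambda).
\]
The $H$-orbits in $V$ are the Langlands parameters for $\GL_N(F')$ with infinitesimal parameter $\lambda$. The twisted endoscopic datum of $G$ acts on $H$ and $V$ by an involution $\sigma$, and the $H^\sigma$-orbits in $V^\sigma$ are the parameters for $G$. Both sets of orbits are finite. Each $H$-orbit contains at most one $H^\sigma$-orbit of $V^\sigma$ \cite[Theorem 8.1]{GGP}.

\subsection{Lines and parity}\label{ssec:lines}

Write $\lambda=\bigoplus_\tau\tau\otimes E_\tau$ with $\tau$ irreducible. Then
\[
H=\prod_\tau\GL(E_\tau),\qquad V=\bigoplus_\tau\Hom(E_\tau,E_{\tau|\cdot|}).
\]
A \emph{line} of $\lambda$ is a set $\{\tau|\cdot|^k\mid k\in\ZZ\}$ that contains a constituent of $\lambda$. The pair $(H,V)$ is a product over lines, and $\sigma$ sends the factor of a line to the factor of the dual line.

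A self-dual line has the form $\{\rho|\cdot|^i\mid i\in I\}$, where $\rho$ is self-dual of some sign $b(\rho)$ and $I$ is $\ZZ$ or $\frac12+\ZZ$. Its multiplicity space $E=\bigoplus_{i\in I}E_i$ carries a non-degenerate bilinear form of sign $b\cdot b(\rho)$ which pairs $E_i$ with $E_{-i}$. On this factor $\sigma(x)$ is minus the adjoint of $x$, and $\sigma(h)$ is the inverse of the adjoint of $h$.

\begin{definition}
The line is \emph{good} if $I=\ZZ$ and the form on $E$ is symmetric, or if $I=\frac12+\ZZ$ and the form is alternating. The other self-dual lines are \emph{bad}.
\end{definition}

This is the terminology of \cite{AM}. A self-dual line is good exactly when the irreducible self-dual representations of $W_{F'}\times\SL_2(\CC)$ supported on it have sign $b$. We place no restriction on lines that are not self-dual.

On a good line, multiply the form on $E_i\times E_{-i}$ by $(-1)^{\lfloor i\rfloor}$. The new form is symmetric in both cases. Adjoints of maps of degree $0$ are unchanged, and adjoints of maps of degree $\pm1$ change sign. A good line therefore contributes a factor of the following kind.
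\begin{quote}
$(\ast)$ The graded space $E$ has a non-degenerate \emph{symmetric} form pairing $E_i$ with $E_{-i}$, with adjoint $x\mapsto x^*$. We have $V=\End_1$, where $\End_k$ denotes the endomorphisms of $E$ of degree $k$, and $H=\prod\GL(E_i)$. The involution is $\sigma(x)=x^*$, $\sigma(h)=(h^*)^{-1}$.
\end{quote}

\subsection{Conormal parameters}

Let $\Lambda_V$ be the conormal variety of $V$. Using the trace form,
\[
\Lambda_V=\{(x,\xi)\in V\times V^*\mid[x,\xi]=0\}.
\]
Its fixed locus $\Lambda_V^\sigma$ is the conormal variety of $V^\sigma$. The next definition adapts that of \cite{CFZ} to twisted endoscopy. We use regular vectors in place of strongly regular ones, because there may be no dense orbit.

\begin{definition}
Let $\phi$ be a parameter for $G$, with orbit $C_\phi\subseteq V^\sigma$. We say that $\phi$ is \emph{$\sigma$-conormal} if a general point of $T^*_{C_\phi}V^\sigma$ is a regular point of $\Lambda_V$.
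\end{definition}

\begin{theorem}\label{thm:conormal}
Suppose $\lambda$ has no bad line. Then every irreducible component of $\Lambda_V^\sigma$ meets the smooth locus of $\Lambda_V$. In particular, every Langlands parameter for $G$ with infinitesimal parameter $\lambda$ is $\sigma$-conormal.
\end{theorem}

The proof occupies Sections~\ref{sec:forms} and \ref{sec:regular}.

\section{The conormal variety of bilinear forms}\label{sec:forms}

\subsection{Statement}

Let $B\subset\GL_n$ be the upper triangular subgroup. Let $B\times B$ act on $X=\GL_n$ by $\gamma\mapsto b_2^T\gamma b_1$. We identify a matrix $\eta$ with the covector $\delta\gamma\mapsto\tr(\eta\,\delta\gamma)$. The conormal variety is
\[
\Lambda=\{(\gamma,\eta)\mid \eta\gamma\ \text{is strictly upper triangular and}\ \gamma\eta\ \text{is strictly lower triangular}\},
\]
and it has pure dimension $n^2$. Let $\sigma$ act by transposing $\gamma$ and $\eta$. Then $\Lambda^\sigma$ is the conormal variety for the action $\gamma\mapsto b^T\gamma b$ of $B$ on invertible symmetric matrices. This action has finitely many orbits, so $\Lambda^\sigma$ has pure dimension
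\[
d:=n(n+1)/2.
\]

\begin{theorem}\label{thm:forms}
Every irreducible component of $\Lambda^\sigma$ meets the smooth locus of $\Lambda$.
\end{theorem}

\subsection{Initial minors}

For $v=(i,j)$ with $1\le i,j\le n$, set $k_v=\min(i,j)$. Let $\Delta_v=\Delta_{i,j}$ be the minor on the $k_v$ consecutive rows ending at row $i$ and the $k_v$ consecutive columns ending at column $j$. It uses the first $k_v$ rows or the first $k_v$ columns. Set $\Delta_{i,j}=1$ if $i=0$ or $j=0$.

Call $v$ a \emph{boundary} index if $\max(i,j)=n$, and an \emph{interior} index otherwise. For interior $v=(i,j)$ define
\begin{equation}\label{eqn:y}
y_v=\frac{\Delta_{i-1,j-1}\,\Delta_{i,j+1}\,\Delta_{i+1,j}}{\Delta_{i+1,j+1}\,\Delta_{i,j-1}\,\Delta_{i-1,j}}=\prod_w\Delta_w^{b_{vw}} .
\end{equation}
Observe that $b_{vw}=-b_{wv}$ when $v$ and $w$ are both interior. For a family $c=(c_w)$ of non-zero numbers we write $y_v(c)=\prod_wc_w^{b_{vw}}$.

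\begin{lemma}\label{lem:exchange}
Let $v$ be interior. At a complex matrix where $\Delta_v$ vanishes and no other $\Delta_w$ vanishes, we have $y_v=\pm1$.
\end{lemma}

\begin{proof}
By transposition we may assume $i\le j$. Consider the singular $i\times i$ block defining $\Delta_v$. Its first $i-1$ rows are independent. By Cramer's rule it has a kernel vector whose first and last coordinates are
\[
w'=\pm\Delta_{i-1,j},\qquad w''=\pm\Delta_{i-1,j-1}.
\]
The corresponding combination of the columns of the whole matrix vanishes in rows $1,\dots,i$. Let $s$ be its entry in row $i+1$. Substitute this combination for the last column of $\Delta_{i+1,j}$, and then for the first column of $\Delta_{i+1,j+1}$. This gives
\[
w''\Delta_{i+1,j}=\pm s\,\Delta_{i,j-1},\qquad w'\Delta_{i+1,j+1}=\pm s\,\Delta_{i,j+1}.
\]
Dividing the first equation by the second gives the result.
\end{proof}

Let $R\in\Mat_n(K)$ have all $\Delta_v(R)\ne0$. Define a $K$-linear map
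\[
J_R:\Mat_n(K)\to K^{n^2},\qquad \delta\mapsto\bigl((d\Delta_v)_R(\delta)/\Delta_v(R)\bigr)_v .
\]
If $R$ is symmetric, let $J^\sigma_R:\Sym_n(K)\to K^d$ be the map given by the indices with $i\le j$.

\begin{lemma}\label{lem:jacobian}
We have $\det J_R=\pm\prod_{v\ \mathrm{boundary}}\Delta_v(R)^{-1}$ and $\det J^\sigma_R=\pm\prod_{k=1}^n\Delta_{k,n}(R)^{-1}$. No $\Delta_v$ vanishes identically on symmetric matrices.
\end{lemma}

\begin{proof}
The minor $\Delta_{i,j}$ involves only entries $R_{kl}$ with $k\le i$ and $l\le j$, and its derivative with respect to $R_{ij}$ is $\Delta_{i-1,j-1}$. The same holds on symmetric matrices if we use only the coordinates and minors with $i\le j$. The last claim follows by induction. Both maps are triangular with diagonal entries $\Delta_{i-1,j-1}/\Delta_{i,j}$, and the product of these entries telescopes along each diagonal of the matrix.
\end{proof}

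\subsection{Resolvents}

For $z=(\gamma,\eta)\in\Lambda$ set
\[
R_z=(t\gamma^{-1}-\eta)^{-1}=\gamma(t-\eta\gamma)^{-1}=\gamma t^{-1}+\gamma\eta\gamma\,t^{-2}+\cdots .
\]
This is a polynomial in $t^{-1}$ without constant term, and $R_{\sigma z}=R_z^T$. The first two coefficients recover $z$. Hence the differential of $z\mapsto R_z$ gives an injection
\begin{equation}\label{eqn:injection}
T_z\Lambda\hookrightarrow\Mat_n(K)/\Mat_n(\OO).
\end{equation}

\begin{lemma}\label{lem:poles}
For $z\in\Lambda$ and $Q\in\Mat_n[t]$ we have $\ord\Delta_v(R_z+Q)\ge-k_v$ for all $v$. If $z$ is a general point of a component of $\Lambda^\sigma$ and $Q=0$, then equality holds for all boundary $v$.
\end{lemma}

\begin{proof}
Put $a=\eta\gamma$. Then $(R_z+Q)(t-a)=\gamma+Q(t-a)$ is a polynomial matrix. Since $a$ is strictly upper triangular, right multiplication by $t-a$ multiplies each $k\times k$ minor on the first $k$ columns by $t^k$. This proves the inequality for those minors, and transposition proves it for minors on the first $k$ rows.

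The same calculation gives $\Delta_{n,k}(R_z)=t^{-k}\Delta_{n,k}(\gamma)$. Now $\Delta_{n,k}(b^T\gamma b)\ne0$ if and only if $b\langle e_{n-k+1},\dots,e_n\rangle$ is complementary to the $\gamma$-orthogonal of $\langle e_1,\dots,e_k\rangle$. This holds for general $b\in B$, because the $B$-orbit of $\langle e_{n-k+1},\dots,e_n\rangle$ is open in the Grassmannian. Each component of $\Lambda^\sigma$ is $B$-stable, and $\Delta_{k,n}=\Delta_{n,k}$ on symmetric matrices.
\end{proof}

Call a family of integers $m=(m_v)$ \emph{admissible} if $m_v\ge-k_v$ for all $v$, with equality for boundary $v$. We say that $R$ has \emph{type} $m$ if $\ord\Delta_v(R)=m_v$ for all $v$, and we then write $c(R)$ for the family of leading coefficients of the $\Delta_v(R)$. By Lemma~\ref{lem:jacobian}, if $R$ has admissible type then
\begin{equation}\label{eqn:orders}
\ord\det J_R=n^2,\qquad\text{and}\qquad\ord\det J^\sigma_R=d\quad\text{if $R$ is symmetric.}
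\end{equation}
These numbers are the dimensions of $\Lambda$ and $\Lambda^\sigma$. We will use this through the following elementary fact. If $J$ is a $K$-linear automorphism of $K^r$ with $J(\OO^r)\subseteq\OO^r$, then
\begin{equation}\label{eqn:index}
\dim_\CC J^{-1}(\OO^r)/\OO^r=\ord\det J .
\end{equation}

\subsection{Leading coefficients at symmetric points}

\begin{proposition}\label{prop:small}
Let $Y$ be an irreducible component of $\Lambda^\sigma$. There is an admissible $m$ with the following property. For every $\kappa>0$ there are $z\in Y$ and $Q\in\Sym_n[t]$ such that $R=R_z+Q$ has type $m$ and $|y_v(c(R))|<\kappa$ for all interior $v$.
\end{proposition}

\begin{proof}
Let $m_v$ be the minimum of $\ord\Delta_v(R_z+Q)$ over $z\in Y$ and $Q\in\Sym_n[t]$. It is finite by Lemma~\ref{lem:jacobian}, and $m$ is admissible by Lemma~\ref{lem:poles}. Choose $L\ge0$ such that each minimum is attained on the irreducible variety $W=Y\times\Sym_n[t]_L$. They are then attained simultaneously on a dense open subset. Let
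\[
c:W\to\CC^d
\]
be the morphism given by the coefficients of $t^{m_v}$ in $\Delta_v(R_z+Q)$, for $i\le j$. We claim that $c$ is dominant.

Choose a smooth point $(z,Q)$ of $W$ where $R=R_z+Q$ has type $m$. The coefficients of $\Delta_v$ in degrees below $m_v$ vanish on all of $W$, so their differentials vanish. Thus $J^\sigma_R$ maps both $T_zY$ and $\Sym_n(\CC)$ into $\OO^d$. By linearity it maps $\Sym_n(\OO)$ into $\OO^d$. From \eqref{eqn:injection} we get an injection
\[
T_zY\hookrightarrow(J^\sigma_R)^{-1}(\OO^d)/\Sym_n(\OO).
\]
Both sides have dimension $d$, by \eqref{eqn:orders} and \eqref{eqn:index}. Therefore $J^\sigma_R$ maps $T_zY\oplus\Sym_n(\OO)$ onto $\OO^d$, and it maps $T_zY\oplus\Sym_n(\CC)$ onto $\OO^d/t\OO^d$. The reduction of $J^\sigma_R$ modulo $t$ is the logarithmic differential of $c$. This proves the claim.

The image of $c$ now meets every non-empty subset of $\CC^d$ that is open in the classical topology. It remains to find one symmetric family of non-zero numbers with all $|y_v|<\kappa$. Take $c_{i,j}=T^{\,ij(i+j)}$. Then \eqref{eqn:y} gives $y_v(c)=T^{-4}$ for every interior $v$, and we let $T$ be large.
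\end{proof}

\subsection{Zeros of minors near the origin}

The next result concerns all of $\Lambda$, with no symmetry assumed.

\begin{proposition}\label{prop:zeros}
For every admissible $m$ there is $\kappa>0$ with the following property. Let $(z,Q)\in\Lambda\times\Mat_n[t]_L$. Suppose $R=R_z+Q$ has type $m$ and $|y_v(c(R))|<\kappa$ for all interior $v$. Then
\[
\ord\Delta_v(R_{z'}+Q')\ge m_v\qquad\text{for all }v
\]
and all $(z',Q')$ in a classical neighbourhood of $(z,Q)$ in $\Lambda\times\Mat_n[t]_L$.
\end{proposition}

\begin{proof}
Let $D=\sum_v(m_v+k_v)$. If $D=0$ the conclusion is Lemma~\ref{lem:poles}, so assume $D\ge1$. Set
\[
A=D\bigl(D+6n+6\max_v|m_v|\bigr),\qquad\kappa=(2D)^{-A}.
\]
Suppose the conclusion fails along a sequence $(z_\nu,Q_\nu)\to(z,Q)$, and put $R_\nu=R_{z_\nu}+Q_\nu$.

\emph{Step 1: simple zeros.} Failure of the conclusion is an open condition. The polynomial $\prod_v\Delta_v$ is reduced, and the map $(t,Q_0)\mapsto R_\nu(t)+Q_0$ from $\CC^\times\times\Mat_n(\CC)$ to $\Mat_n(\CC)$ is smooth. By generic smoothness we may add a small general constant matrix to $Q_\nu$ and assume that all zeros of $\prod_v\Delta_v(R_\nu(t))$ in $\CC^\times$ are simple.

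\emph{Step 2: factorization.} The polynomials $t^{k_v}\Delta_v(R_\nu)$ have bounded degree and converge to $t^{k_v}\Delta_v(R)$. For large $\nu$ we can therefore write
\[
\Delta_v(R_\nu)=t^{m_{v,\nu}}\,g_{v,\nu}(t)\prod_{u\in U_{v,\nu}}(t-u),\qquad m_{v,\nu}+|U_{v,\nu}|=m_v,
\]
where the elements of $U_{v,\nu}\subset\CC^\times$ tend to $0$ and the polynomial $g_{v,\nu}$ tends to $t^{-m_v}\Delta_v(R)$. Lemma~\ref{lem:poles} gives $m_{v,\nu}\ge-k_v$. Hence $U_{v,\nu}$ is empty for boundary $v$, and the disjoint union $U=\bigsqcup_vU_{v,\nu}$ has at most $D$ elements. It is non-empty because the conclusion fails for $R_\nu$. For $u\in U_{v,\nu}$ write $v(u)=v$. Lemma~\ref{lem:exchange}, applied to the matrix $R_\nu(u)$, gives
\begin{equation}\label{eqn:root}
\bigl|y_{v(u)}(g_\nu(u))\bigr|\ |u|^{\sum_wb_{v(u)w}m_{w,\nu}}\prod_{u'\in U\setminus\{u\}}|u-u'|^{b_{v(u)v(u')}}=1,
\end{equation}
where $g_\nu(u)=(g_{w,\nu}(u))_w$.

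\emph{Step 3: an outermost cluster.} Let $u_0\in U$ have the largest absolute value, and set $r=|u_0|$. Join two points of $U\cup\{0\}$ when their distance is less than $r/D$, and let $S$ be the connected component of $u_0$. A simple path has at most $D$ edges, so $0\notin S$. Thus every distance from a point of $S$ to a point of $(U\cup\{0\})\setminus S$ lies between $r/D$ and $2r$.

Multiply the equations \eqref{eqn:root} for $u\in S$. The factors with $u'\in S$ cancel in pairs, because $b_{vw}=-b_{wv}$ for interior indices. The remaining distances all lie between $r/D$ and $2r$, and the absolute values of their exponents have sum at most $A$. Writing $e$ for the sum of these exponents, we obtain
\begin{equation}\label{eqn:cluster}
\kappa\le r^{e}\prod_{u\in S}\bigl|y_{v(u)}(g_\nu(u))\bigr|\le\kappa^{-1}.
\end{equation}

\emph{Step 4: the limit.} Pass to a subsequence on which the integer $e$ and the multiset $\{v(u)\mid u\in S\}$ are constant. The product in \eqref{eqn:cluster} tends to a non-empty product of numbers $|y_v(c(R))|$, which lies strictly between $0$ and $\kappa$. Since $r\to0$, the two bounds in \eqref{eqn:cluster} force $e=0$. The lower bound is then violated for large $\nu$.
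\end{proof}

\subsection{Proof of Theorem~\ref{thm:forms}}

Let $Y$ be a component of $\Lambda^\sigma$. Take $m$ from Proposition~\ref{prop:small}, then $\kappa$ from Proposition~\ref{prop:zeros}, and then $z\in Y$ and $Q$ from Proposition~\ref{prop:small}. Put $R=R_z+Q$ and choose $L\ge0$ with $Q\in\Mat_n[t]_L$.

By Proposition~\ref{prop:zeros}, the coefficients of $\Delta_v(R_{z'}+Q')$ in degrees below $m_v$ vanish near $(z,Q)$ on the reduced variety $\Lambda\times\Mat_n[t]_L$. Their differentials therefore vanish on its Zariski tangent space. It follows that $J_R$ maps $T_z\Lambda$ and $\Mat_n(\OO)$ into $\OO^{n^2}$. By \eqref{eqn:injection}, \eqref{eqn:orders} and \eqref{eqn:index},
\[
\dim T_z\Lambda\le\dim J_R^{-1}(\OO^{n^2})/\Mat_n(\OO)=n^2 .
\]
Since $\Lambda$ has pure dimension $n^2$, it is smooth at $z$. \qed

\section{Regular conormal vectors for classical groups}\label{sec:regular}

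\subsection{Embedding the moduli space}

Let $E$ be as in $(\ast)$ and put $n=\dim E$. The adjoint preserves each $\End_k$, and the trace form puts $\End_k$ in duality with $\End_{-k}$, compatibly with adjoints. Let $P\subset\GL(E)$ be the parabolic subgroup with Lie algebra $\End_{\le0}$. Let $P\times P$ act on $\GL(E)$ by $g\mapsto p_2^*gp_1$. The conormal variety is
\[
\Lambda_P=\{(g,\eta)\mid\eta g\in\End_{\le-1},\ g\eta\in\End_{\le-1}\},
\]
and $\sigma$ acts on it by taking adjoints.

Choose a homogeneous basis of $E$ in order of increasing degree, and send $g$ to the Gram matrix of $\langle u,gv\rangle$. This identifies $\GL(E)$ with $X$ and the adjoint with transposition, and it gives $B\subseteq P$. Then $\Lambda_P$ is a closed subvariety of $\Lambda$ of pure dimension $n^2$, hence a union of components. In particular,
\begin{equation}\label{eqn:parabolic}
\text{a point of $\Lambda_P$ which is smooth on $\Lambda$ is smooth on $\Lambda_P$.}
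\end{equation}

For $(x,\xi)\in\Lambda_V$ and $\zeta\in\End_{\le-2}$, set
\[
j(x,\xi,\zeta)=\bigl(1+x,\ \xi(1+x)^{-1}+\zeta\bigr).
\]
Because $x$ and $\xi$ commute, this point lies in $\Lambda_P$ and $j$ commutes with $\sigma$.

\begin{lemma}\label{lem:descent}
If $\Lambda_P$ is smooth at $j(x,\xi,\zeta)$, then $\Lambda_V$ is smooth at $(x,\xi)$.
\end{lemma}

\begin{proof}
Translating $j$ by $(p,1)$ gives a morphism $P\times\Lambda_V\times\End_{\le-2}\to\Lambda_P$. We check that its differential at $p=1$ is injective. Let $(\beta,\delta x,\delta\xi,\delta\zeta)$ be in the kernel. The first coordinate gives $(1+x)\beta+\delta x=0$. The component of lowest degree shows $\beta=0$, and so $\delta x=0$. The second coordinate then gives $\delta\xi(1+x)^{-1}+\delta\zeta=0$. The two terms have degrees $\ge-1$ and $\le-2$, so both vanish. Hence
\[
\dim T_{(x,\xi)}\Lambda_V\le n^2-\dim\End_{\le0}-\dim\End_{\le-2}=\dim V.\qedhere
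\]
\end{proof}

\begin{lemma}\label{lem:dense}
Let $Y$ be an irreducible component of $\Lambda_V^\sigma$. The translates of $j(Y\times\End_{\le-2}^\sigma)$ by the elements $(p,p)$, $p\in P$, form a dense subset of a component of $\Lambda^\sigma$.
\end{lemma}

\begin{proof}
These translates are the image of a morphism from the irreducible variety $P\times Y\times\End^\sigma_{\le-2}$ to $\Lambda^\sigma$. Restrict its differential at $p=1$ to self-adjoint $\beta\in\End_{\le0}$. The first coordinate is $2\beta+\beta x+x\beta+\delta x$, so the argument of Lemma~\ref{lem:descent} shows that this restriction is injective. Since $\dim Y=\dim V^\sigma$, the image has dimension at least
\[
\dim\End^\sigma_{\le0}+\dim\End_1^\sigma+\dim\End^\sigma_{\le-2}=\dim\End(E)^\sigma=d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conormal}}

The variety $\Lambda_V$ is a product over the lines of $\lambda$, so we may treat each orbit of $\sigma$ on lines separately.

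Suppose $\sigma$ interchanges two lines. The corresponding factor is $\Lambda_1\times\Lambda_2$, and its fixed locus is the graph of an isomorphism $\Lambda_1\to\Lambda_2$. A general point of a component of this graph is smooth in both factors.

Now consider a good line, and let $Y$ be a component of $\Lambda_V^\sigma$. By Lemma~\ref{lem:dense}, Theorem~\ref{thm:forms} and \eqref{eqn:parabolic}, some translate of a point $j(x,\xi,\zeta)$ with $(x,\xi)\in Y$ is smooth on $\Lambda_P$. The smooth locus of $\Lambda_P$ is stable under $P\times P$, so $j(x,\xi,\zeta)$ is itself smooth. By Lemma~\ref{lem:descent}, $\Lambda_V$ is smooth at $(x,\xi)$. \qed

\begin{remark}
If $(x,\xi)$ is regular, then $\xi$ lies in the Pyasetskii dual of the orbit of $x$. So when there is no bad line, Pyasetskii duality for $G$ is the restriction of Pyasetskii duality for $\GL_N$. Algorithms for this duality are given by Hazeltine and Lo \cite{HL}. Compatibility of the dual orbits alone does not give regularity.
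\end{remark}

\section{Geometric endoscopy}

\subsection{The fixed-point formula}

Let an algebraic group act on a smooth variety $X$ with finitely many orbits. Let $z=(x,\xi)$ be a regular point of $T^*_CX$. Choose a small closed ball $\mathcal N$ about $x$ in a normal slice to $C$, and a holomorphic function on $\mathcal N$ that vanishes at $x$ and has differential $\xi$. A fibre $\LL$ of this function over a small non-zero number is the complex link \cite{GM}.

For an equivariant perverse sheaf $\PP$, the groups $H^i(\mathcal N,\LL;\PP)$ vanish except for
\[
\NEv_z\PP:=H^{-\dim C}(\mathcal N,\LL;\PP).
\]
This is the stalk at $z$ of the normalized vanishing cycles of \cite{CFMMX}. The stabilizer of $z$ acts on it through its component group; see \cite[Chapter 24]{ABV}. For an invariant function $f$ on $X$ set
\[
\chi_C(f)=f(x)-\chi(\LL,f),
\]
where the last term is the Euler characteristic weighted by $f$. This number depends only on $C$. By Kashiwara's index theorem \cite{Kas}, the functionals $\chi_C$ are the basis dual to the local Euler obstructions $\Eu_{\overline C}$.

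For a group element $s$, let $\tr_s\PP$ be the function on $X^s$ given by the alternating trace of $s$ on the stalks of $\PP$. The following is a form of \cite[Theorem 25.8]{ABV}; we include the short proof.

\begin{proposition}\label{prop:FPF}
Let $s$ have finite order and fix the regular point $z=(x,\xi)$. Let $C'\subseteq X^s$ be the orbit of $x$ under the centralizer of $s$. Then $z$ is regular for $X^s$, and
\[
(-1)^{\dim C}\tr(s\mid\NEv_z\PP)=\chi_{C'}(\tr_s\PP).
\]
\end{proposition}

\begin{proof}
For every orbit $O$, the variety $O^s$ is smooth. Taking $s$-invariants in tangent spaces shows that the orbits of the centralizer are open in it. Hence the conormal variety of $X^s$ is the fixed locus of $s$ in that of $X$. Near $z$ the latter variety is $T^*_CX$, so the former is $T^*_{C'}X^s$. Thus $z$ is regular for $X^s$.

Linearize $s$ near $x$, and choose the slice, the ball and the function to be $s$-invariant. Then $\LL^s$ is a complex link for $C'$ in $X^s$. The left-hand side equals $(\tr_s\PP)(x)$ minus the alternating trace of $s$ on $H^*(\LL,\PP)$. Computing this trace with an equivariant triangulation of $\LL$ gives $\chi(\LL^s,\tr_s\PP)$.
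\end{proof}

\subsection{Distributions attached to ABV-packets}

Return to $V$ and $V^\sigma$. Let $H_G$ be the centralizer of $\lambda$ in the dual group of $G$. It equals $H^\sigma$, except for symplectic $G$, where $H^\sigma=H_G\times\{\pm1\}$. The local Langlands correspondence attaches a simple $H_G$-equivariant perverse sheaf $\PP(\pi)$ on $V^\sigma$ to each irreducible representation $\pi$, with infinitesimal parameter $\lambda$, of a pure inner form of $G$. Write $\dim(\pi)$ for the dimension of its support, $e(\pi)$ for the Kottwitz sign of the inner form, and $\Theta_\pi$ for the character.

Let $\phi$ be a parameter for $G$ and put $\dim(\phi)=\dim C_\phi$ and $\chi_\phi=\chi_{C_\phi}$. Fix a general point $z$ of $T^*_{C_\phi}V^\sigma$ and let $\mathcal S_\phi$ be its stabilizer in $H_G$. The packet $\Pi^\ABV_\phi(G)$ consists of the $\pi$ with $\NEv_z\PP(\pi)\ne0$. For $s\in\mathcal S_\phi$ set
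\[
\langle s,\pi\rangle=\tr(s\mid\NEv_z\PP(\pi)),\qquad
\Theta_{\phi,s}=\sum_\pi e(\pi)(-1)^{\dim(\phi)-\dim(\pi)}\langle s,\pi\rangle\,\Theta_\pi ,
\]
and $\Theta_\phi=\Theta_{\phi,1}$.

For $\GL_N$ we use the same notation on $V$, where each $\PP(\pi)$ is the intersection complex of an orbit closure. If $\pi$ is self-dual, then $\PP(\pi)$ has two $H\rtimes\langle\sigma\rangle$-equivariant structures. They correspond to the two extensions of $\pi$ to twisted $\GL_N$. We choose one, and write $\wt\Theta_\pi$ for the twisted character of the matching extension. When the orbit of $\pi$ meets $V^\sigma$, we choose the structure for which $\sigma$ acts trivially on the stalks at the fixed points of that orbit.

\subsection{Geometric lifting of stable distributions}

For a linear functional $\ell$ on the $H^\sigma$-invariant functions on $V^\sigma$, set
\[
\Theta(\ell)=\sum_\pi e(\pi)(-1)^{\dim(\pi)}\ell(\tr_1\PP(\pi))\,\Theta_\pi,\qquad
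\wt\Theta(\ell)=\sum_\pi(-1)^{\dim(\pi)}\ell(\tr_\sigma\PP(\pi))\,\wt\Theta_\pi .
\]
The first sum is over representations of the pure inner forms of $G$, and the second is over self-dual representations of $\GL_N(F')$. The map $\ell\mapsto\Theta(\ell)$ is injective, since the functions $\tr_1\IC(\overline C)$ form a basis. We have $\Theta_\phi=\Theta(\chi_\phi)$.

\begin{definition}
Geometric lifting is the linear map defined by $\Lift\Theta(\ell)=\wt\Theta(\ell)$.
\end{definition}

Thus lifting is the transpose of restriction from $V$ to $V^\sigma$, as in \cite{ABV,CFZ,CHL}.

\begin{theorem}\label{thm:lifting}
Let $\phi$ be a Langlands parameter for $G$ whose infinitesimal parameter has no bad line. Let $z$ be a general point of $T^*_{C_\phi}V^\sigma$. For a self-dual representation $\pi$ of $\GL_N(F')$ set $\langle\sigma,\pi\rangle=\tr(\sigma\mid\NEv_z\PP(\pi))$.
\begin{enumerate}
\item The integer $\langle\sigma,\pi\rangle$ is well defined and independent of $z$. It is congruent to $\dim\NEv_z\PP(\pi)$ modulo $2$, and $\langle\sigma,\pi_\phi\rangle=1$.
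\item We have
\[
\Lift\Theta_\phi=\sum_{\substack{\pi\in\Pi^\ABV_\phi(\GL_N)\\ \pi\ \text{self-dual}}}(-1)^{\dim(\pi_\phi)-\dim(\pi)}\langle\sigma,\pi\rangle\ \wt\Theta_\pi .
\]
\item If $\pi_\phi$ is the only self-dual member of $\Pi^\ABV_\phi(\GL_N)$, then $\Lift\Theta_\phi=\wt\Theta_{\pi_\phi}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C\subseteq V$ be the $H$-orbit containing $C_\phi$, so that $\dim C=\dim(\pi_\phi)$. By Theorem~\ref{thm:conormal}, $z$ is a regular point of $T^*_CV$, and it is fixed by $\sigma$. Hence $\NEv_z\PP(\pi)$ is defined and carries an involution. It is non-zero exactly when $\pi\in\Pi^\ABV_\phi(\GL_N)$. Proposition~\ref{prop:FPF}, applied to $H\rtimes\langle\sigma\rangle$, gives
\begin{equation}\label{eqn:key}
\chi_\phi(\tr_\sigma\PP(\pi))=(-1)^{\dim(\pi_\phi)}\langle\sigma,\pi\rangle .
\end{equation}
The left-hand side does not involve $z$. The congruence holds for the trace of any involution. For $\pi=\pi_\phi$, the space $\NEv_z\PP(\pi)$ is the stalk at $x$, on which $\sigma$ acts trivially. This proves (1). Substituting \eqref{eqn:key} in $\wt\Theta(\chi_\phi)$ proves (2), and (3) follows.
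\end{proof}

\begin{remark}
Theorem~\ref{thm:conormal} is proved one line at a time, so the sign $b$ may vary with the line. Every self-dual parameter of $\GL_N$ preserves, on each of its self-dual lines, a form for which that line is good. Indeed, an irreducible self-dual summand has the required sign, and the other summands occur in dual pairs. Thus the twisted character of \emph{every} self-dual ABV-packet of $\GL_N$ is the lift of an ABV-distribution from a product of two classical groups.
\end{remark}

\subsection{Endoscopic characterization of ABV-packet coefficients}

Let $s\in\mathcal S_\phi$ satisfy $s^2=1$. Its eigenspaces give decompositions $\lambda=\lambda_+\oplus\lambda_-$ and $\phi=\phi_+\oplus\phi_-$ into self-dual representations of sign $b$, and $(V^\sigma)^s=V_+^\sigma\times V_-^\sigma$. This is the moduli space for the endoscopic group attached to $s$. Ordinary geometric lifting is given by
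\[
\Lift_s(\Theta_{\phi_+}\otimes\Theta_{\phi_-})=\sum_\pi e(\pi)(-1)^{\dim(\pi)}(\chi_{\phi_+}\otimes\chi_{\phi_-})(\tr_s\PP(\pi))\,\Theta_\pi .
\]

\begin{theorem}\label{thm:EC}
Suppose $\lambda$ has no bad line.
\begin{enumerate}
\item $\Theta_\phi$ is the only distribution of the form $\Theta(\ell)$ that satisfies Theorem~\ref{thm:lifting}(2).
\item Every component of $\mathcal S_\phi$ contains an element $s$ with $s^2=1$. For such $s$, neither $\lambda_+$ nor $\lambda_-$ has a bad line, and $\Theta_{\phi,s}=\Lift_s(\Theta_{\phi_+}\otimes\Theta_{\phi_-})$.
\end{enumerate}
Consequently $\Pi^\ABV_\phi(G)$ and its coefficients are determined, through twisted and ordinary lifting, by the twisted ABV-characters of general linear groups.
\end{theorem}

\begin{proof}
For a parameter $\phi'$ of $G$ put $f_{\phi'}=(-1)^{\dim(\pi_{\phi'})}\tr_\sigma\PP(\pi_{\phi'})$. This function equals $1$ on $C_{\phi'}$. The rest of its support lies in $H$-orbits of smaller dimension, because an $H$-orbit contains at most one $H^\sigma$-orbit of $V^\sigma$. So the $f_{\phi'}$ form a basis of the invariant functions, and $\ell\mapsto\wt\Theta(\ell)$ is injective. This proves (1).

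The stabilizer of $z=(x,\xi)$ in $H^\sigma$ is the group $\{h\mid h^*h=1\}$ of a finite-dimensional algebra with involution, namely the commutant of $\lambda$, $x$ and $\xi$. A Levi subgroup of such a group is a product of orthogonal, symplectic and general linear groups. Hence each component contains an element with square $1$. The lines of $\lambda_\pm$ are lines of $\lambda$, with the same signs. Finally, Proposition~\ref{prop:FPF} applied to $V^\sigma$ and $s$ gives the identity in (2), since local Euler obstructions are multiplicative on products.

By (1), applied to $\phi_\pm$, the functionals $\chi_{\phi_\pm}$ are determined by twisted ABV-characters. By (2), so are all the coefficients $\langle s,\pi\rangle$.
\end{proof}

\begin{corollary}\label{cor:algorithm}
Suppose $\lambda$ has no bad line and $\pi_\phi$ is the only self-dual member of $\Pi^\ABV_\phi(\GL_N)$. For every representation $\pi$ of a pure inner form of $G$, the number $(-1)^{\dim(\phi)}\langle1,\pi\rangle$ is the coefficient of $f_\phi$ when $\tr_1\PP(\pi)$ is expanded in the basis $\{f_{\phi'}\}$.
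\end{corollary}

\begin{proof}
By \eqref{eqn:key} we have $\chi_\phi(f_\phi)=1$ and $\chi_\phi(f_{\phi'})=0$ for $\phi'\ne\phi$.
\end{proof}

Only stalks of intersection complexes occur in this corollary. They are given by the Kazhdan--Lusztig polynomials of \cite{Lus95,Lus10} and by the twisted polynomials of \cite{LV}. The same argument applies to the variety $X$ of Section~\ref{sec:forms}. For an involution $w$, let $X_w$ be the $B\times B$-orbit of the permutation matrix $w$. Its fixed locus $X_w^\sigma$ is a $B$-orbit of symmetric forms, or equivalently an $\mathrm O_n$-orbit in the flag variety.

\begin{corollary}\label{cor:Euler}
Suppose the characteristic cycle of $\IC(\overline{X_w})$ is irreducible. Then the local Euler obstruction of the closure of $X_w^\sigma$ is the function $\tr_\sigma\IC(\overline{X_w})$, normalized to equal $1$ on $X^\sigma_w$.
\end{corollary}

\begin{proof}
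By Theorem~\ref{thm:forms} and Proposition~\ref{prop:FPF}, the functional $\chi_{C'}$ takes the value $1$ on this function for $C'=X_w^\sigma$, and the value $0$ for every other orbit $C'$.
\end{proof}

\subsection{Kottwitz--Shelstad transfer}\label{ssec:transfer}

It is proved in \cite{CHL} that geometric lifting from a classical group to twisted $\GL_N$ agrees with Kottwitz--Shelstad transfer, provided the Kazhdan--Lusztig hypothesis holds for both groups. As recorded there, the hypothesis is known for classical groups by work of Solleveld \cite{Sol}, and Chai has proved it for unipotent representations of twisted $\GL_N$. Whenever this comparison applies, Theorem~\ref{thm:lifting} is a twisted character identity, with transfer in place of $\Lift$. For parameters of Arthur type it is the identity obtained in \cite{CHL}.

\subsection{Examples}

\begin{example}[The whole packet of $\GL_N$ is needed]
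Cunningham, Fiori and Kitt \cite{CFK} found a self-dual parameter $\phi$ of $\GL_{16}$, not of Arthur type, whose ABV-packet is $\{\pi_\phi,\pi'\}$, where $\pi'$ has multiplicity one. Its infinitesimal parameter lies on the line $\{|\cdot|^i\mid i\in\ZZ\}$, which is good for $G=\mathrm O_{16}$. By Theorem~\ref{thm:lifting},
\[
\Lift\Theta_\phi=\wt\Theta_{\pi_\phi}\pm\wt\Theta_{\pi'} .
\]
So one cannot in general replace the right-hand side of \eqref{eqn:intro} by a single twisted character.
\end{example}

\begin{example}[Bad parity]\label{ex:bad}
Let $\lambda=|\cdot|\oplus1\oplus1\oplus|\cdot|^{-1}$ and let $\phi$ be trivial on $\SL_2(\CC)$. For $\GL_4$ this parameter is of Arthur type, so its packet is $\{\pi_\phi\}$ by \cite{CR}. Here $V=\CC^4$, and $\{x^2=0\}$ is the cone over a smooth quadric surface. Let $\pi'$ correspond to the intersection complex of this cone. The stalk at the vertex is the sum of $H^0$ and the primitive part of $H^2$ of the quadric.

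Take $G=\SO_5$, for which the line is bad. Then $V^\sigma$ is a plane contained in the cone. Hence $\sigma$ preserves each ruling of the quadric. Up to a common sign, $\tr_\sigma\PP(\pi')$ is therefore $2$ at the origin and $1$ on the rest of $V^\sigma$. It follows that $\chi_\phi(\tr_\sigma\PP(\pi'))=\pm1$. So $\wt\Theta_{\pi'}$ occurs in $\Lift\Theta_\phi$, although $\pi'$ is not in the packet. In the proof above, it is Lemma~\ref{lem:jacobian} that fails for alternating forms, since $\Delta_{1,1}$ vanishes identically.
\end{example}

\begin{example}[Triality]\label{ex:triality}
View $\widehat{G_2}$ as the fixed group of triality in $\mathrm{Spin}_8(\CC)$, and take the infinitesimal parameter of Case~5 in \cite{CFZ}. The moduli space for $\mathrm{Spin}_8(\CC)$ is $(\CC^2)^3$, and triality permutes the three factors. A covector at the origin is regular only if its three components are pairwise independent, so no fixed covector is regular. Thus Theorem~\ref{thm:conormal} is not a formal property of automorphisms that preserve a pinning.
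\end{example}

\begin{thebibliography}{CFMMX}

\bibitem[AAM]{AAM} J. Adams, N. Arancibia Robert and P. Mezo, \emph{Equivalent definitions of Arthur packets for real classical groups}, Mem. Amer. Math. Soc. 300 (2024).

\bibitem[ABV]{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[Art]{Art} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[AM]{AM} H. Atobe and A. M\'inguez, \emph{The explicit Zelevinsky--Aubert duality}, Compos. Math. 159 (2023).

\bibitem[CO]{CO} D. Ciubotaru and E. Okada, \emph{Microlocal Arthur packets as a quasi-canonical basis of stable distributions}, arXiv:2610.16931.

\bibitem[CFK]{CFK} C. Cunningham, A. Fiori and N. Kitt, \emph{Appearance of the Kashiwara--Saito singularity in the representation theory of $p$-adic $\GL(16)$}, Pacific J. Math. 321 (2022).

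\bibitem[CFMMX]{CFMMX} C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek and B. Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022).

\bibitem[CFZ]{CFZ} C. Cunningham, A. Fiori and Q. Zhang, \emph{Toward the endoscopic classification of unipotent representations of $p$-adic $G_2$}, arXiv:2101.04578.

\bibitem[CHL$^+$]{CHL} C. Cunningham, A. Hazeltine, B. Liu, C.-H. Lo, M. Ray and B. Xu, with appendices by J. Sch\"urmann, \emph{Geometrization of Kottwitz--Shelstad transfer and Vogan's conjecture on local Arthur packets}, arXiv:2611.03342.

\bibitem[CR]{CR} C. Cunningham and M. Ray, \emph{Proof of Vogan's conjecture on Arthur packets for $\GL_n$ over $p$-adic fields}, arXiv:2302.10300.

\bibitem[GGP]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

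\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015).

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HL]{HL} A. Hazeltine and C.-H. Lo, \emph{Algorithms on the Pyasetskii involution on local Langlands parameters of classical groups}, arXiv:2604.11049.

\bibitem[Kam]{Kam} J. Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010).

\bibitem[Kas]{Kas} M. Kashiwara, \emph{Index theorem for a maximally overdetermined system of linear differential equations}, Proc. Japan Acad. 49 (1973).

\bibitem[KLR]{KLR} R. Kinser, M. Lanini and J. Rajchgot, \emph{Symmetric quivers and symmetric varieties}, preprint, 2024.

\bibitem[Lus81]{Lus81} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981).

\bibitem[Lus95]{Lus95} G. Lusztig, \emph{Study of perverse sheaves arising from graded Lie algebras}, Adv. Math. 112 (1995).

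\bibitem[Lus10]{Lus10} G. Lusztig, \emph{Graded Lie algebras and intersection cohomology}, in: Representation theory of algebraic groups and quantum groups, Progr. Math. 284, Birkh\"auser, 2010.

\bibitem[LV]{LV} G. Lusztig and D. Vogan, \emph{Hecke algebras and involutions in Weyl groups}, Bull. Inst. Math. Acad. Sin. (N.S.) 7 (2012).

\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

\bibitem[Sco]{Sco} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006).

\bibitem[Sol]{Sol} M. Solleveld, \emph{Graded Hecke algebras, constructible sheaves and the $p$-adic Kazhdan--Lusztig conjecture}, J. Algebra (2025).

\bibitem[Tak1]{Tak1} Y. Takanashi, \emph{Endoscopic description of the local Langlands correspondence for $\mathrm G_2$}, arXiv:2609.19439.

\bibitem[Tak2]{Tak2} Y. Takanashi, \emph{Arthur packets for $\mathrm G_2$ over $p$-adic fields}, arXiv:2611.06742.

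\bibitem[Vog]{Vog} D. Vogan, \emph{The local Langlands conjecture}, in: Representation theory of groups and algebras, Contemp. Math. 145, Amer. Math. Soc., 1993.

\bibitem[Zel]{Zel} A. Zelevinsky, \emph{Two remarks on graded nilpotent classes}, Uspekhi Mat. Nauk 40 (1985).

\end{thebibliography}

\end{document}
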